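\documentclass{amsart}
\usepackage{amssymb,hyperref,enumerate}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title[Nonexistence of extremal metrics]{Nonexistence of Extremal Metrics and of Low-Energy Yamabe Solutions in Negative Conformal Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence theory of the Yamabe and Escobar problems breaks down for the positive eigenvalues of a negative conformal class. On a closed hyperbolic manifold whose conformal Laplacian has a spectral gap at zero, the focusing Yamabe equation has no nontrivial solution below any prescribed energy once the injectivity radius is large. As a consequence, for every $K$ and in every odd dimension, there are arithmetic hyperbolic manifolds whose first $K$ positive conformal eigenvalues are exactly those of the round sphere, and none of them is attained. We also construct three-manifolds with boundary and finite Type II Yamabe invariant for which the conformal Dirichlet-to-Robin map has one negative eigenvalue and the second normalized eigenvalue has no minimizer.
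\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Introduction}

Let $(X,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$. Its \textit{conformal Laplacian} is
\[
L_g:=-\Delta_g+c_nR_g,\qquad c_n:=\frac{n-2}{4(n-1)}.
\]
The numbers of negative and of zero eigenvalues of $L_g$ depend only on $[g]$. Writing $\lambda_k^+(L_g)$ for the $k$-th positive eigenvalue, counted with multiplicity, we define the \textit{positive conformal eigenvalues} by
\begin{equation}\label{Mu}
\mu_k(X,[g]):=\inf_{\tilde g\in[g]}\lambda_k^+(L_{\tilde g})\Vol(X,\tilde g)^{\frac2n}.
\end{equation}
As in \cite{Ammann,HPP}, the infimum is said to be \textit{attained} if it is achieved by a generalized metric $\beta g$, where $0\le\beta\in L^{n/2}(X)$ and the eigenvalues are those of $L_g\phi=\lambda\beta\phi$. Extremals produce solutions $u:X\to\R^m$ of the focusing Yamabe equation
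\begin{equation}\label{Yamabe}
L_gu=|u|^{q-2}u,\qquad q:=\frac{2n}{n-2}.
\end{equation}
We call $\int_X|u|^q\,dv_g$ the \textit{energy} of $u$. If $L_g$ has a negative eigenvalue, every nontrivial scalar solution changes sign.

Now let $\overline M$ be compact and connected, with interior $M$ and boundary $\Sigma\neq\emptyset$ of unnormalized mean curvature $h_g$. Set
\[
E_g(\phi):=\int_M(|\nabla_g\phi|^2+c_nR_g\phi^2)\,dv_g+2c_n\int_\Sigma h_g\phi^2\,d\sigma_g,\qquad N:=\frac{2(n-1)}{n-2}.
\]
The \textit{Type II Yamabe invariant} $Q(\overline M,\Sigma,[g])$ is the infimum of $E_g(\phi)/\|\phi\|^2_{L^N(\Sigma)}$. It is finite when $E_g$ is positive definite on $W^{1,2}_0(M)$ \cite{Escobar2,Escobar3}. In that case the \textit{conformal Dirichlet-to-Robin map} $\D_g$ is the operator on $\Sigma$ whose quadratic form is $E_g$ evaluated on $L_g$-harmonic extensions. We write $N([g])$ for its number of negative eigenvalues. For $0\le u\in L^N(\Sigma)$, $u\not\equiv0$, the normalized eigenvalues are
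\begin{equation}\label{Fk}
F_k(u):=\|u\|_{L^N(\Sigma)}^{N-2}\;\inf_{W}\sup_{\phi\in W\setminus\{0\}}\frac{E_g(\phi)}{\int_\Sigma\phi^2u^{N-2}\,d\sigma_g},
\end{equation}
where $W$ runs over the $k$-dimensional subspaces of $W^{1,2}(M)$ on which the denominator is positive definite.

\subsection{Statement of Results}

For negative eigenvalues the natural problem is maximization, and maximizers exist. This was proved for the second eigenvalue of $L_g$ by Gursky and P\'erez-Ayala \cite{Gursky}, and for all negative eigenvalues by Humbert, Petrides and Premoselli \cite{HPP}. P\'erez-Ayala \cite{PA} proved that $F_2$ has a maximizer if $Q$ is finite, $N([g])\ge2$ and $\D_g$ is invertible. He raised the problem of finding minimizers of $F_2$ when $N([g])$ is $0$ or $1$.

If $N([g])=1$ and $\D_g$ is invertible, then $F_2$ is the first positive eigenvalue. For a positive class on a closed manifold, the first positive eigenvalue is well understood: $\mu_1$ is the Yamabe constant, it is attained, and it equals $\mu_1(\Sp^n)$ only for the round sphere. For a negative class with $L_g$ invertible, $\mu_1$ is known to be attained if $n\ge6$ and $g$ is not locally conformally flat, or, in the remaining cases, if the Green's function has positive mass somewhere \cite{ElSayed,HPP}. No positive mass theorem is available for an indefinite operator. Away from the round sphere, the only nonexistence result we know of is due to Premoselli and V\'etois \cite{PV}. It concerns $\mu_2$ for positive classes close to the round one, with $3\le n\le10$.

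Our main theorem shows that existence can fail at the level of the equation itself, and up to any energy.

\begin{theorem}\label{MainTheorem}
Let $n\ge3$, $m\ge1$, $\eta>0$ and $\mathcal E>0$. There exists $I=I(n,m,\eta,\mathcal E)$ with the following property. If $(X^n,g)$ is a closed hyperbolic manifold with injectivity radius at least $I$, and
\begin{equation}\label{Gap}
\Spec(L_g)\cap(-\eta,\eta)=\emptyset,
\end{equation}
then the only weak solution $u\in W^{1,2}(X,\R^m)$ of \eqref{Yamabe} with energy at most $\mathcal E$ is $u=0$.
\end{theorem}

No assumption is made on the sign, the Morse index or the number of bubbles of $u$. For congruence manifolds of odd dimension, the gap \eqref{Gap} follows from known bounds towards the Ramanujan conjecture. This allows us to compute their conformal eigenvalues.

\begin{theorem}\label{Spectrum}
Let $n\ge3$ be odd, and let $(X_j,g_j)$ be one of the sequences of closed congruence hyperbolic $n$-manifolds described in Section \ref{Congruence}. Then:
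\begin{enumerate}
\item The infimum of the energies of nontrivial scalar solutions of \eqref{Yamabe} on $X_j$ tends to $\infty$.
\item For each $K\ge1$ and all sufficiently large $j$,
\[
\mu_k(X_j,[g_j])=\mu_k(\Sp^n)\qquad\text{for }1\le k\le K,
\]
and none of these invariants is attained.
\end{enumerate}
If $n=3$, then $L_{g_j}$ has exactly one negative eigenvalue and trivial kernel.
\end{theorem}

Already for $K=1$, both the existence of a minimizer and the strict inequality of Aubin and Schoen fail. Moreover, no finite list $\mu_1,\dots,\mu_K$ distinguishes the round sphere from all hyperbolic manifolds. The identity in (2) is exact, although $\mu_k(\Sp^n)$ is not known for general $k$ and $n$; see \cite{HPP2}.

Our last result gives a negative answer to the case $N([g])=1$ of the problem in \cite{PA}. Recall that $Q(\mathbb B^3,\Sp^2,[g_E])=\sqrt\pi$ for the Euclidean ball.

\begin{theorem}\label{Boundary}
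There are closed surfaces $Z$ of arbitrarily large genus and conformal classes $[g]$ on $\overline M=Z\times[0,1]$ such that
\[
-\infty<Q(\overline M,\Sigma,[g])<0,\qquad N([g])=1,\qquad 0\notin\Spec(\D_g),
\]
and
\[
\inf_uF_2(u)=Q(\mathbb B^3,\Sp^2,[g_E]).
\]
The infimum is the same over smooth and over generalized conformal factors, and it is not attained by any of them.
\end{theorem}

The constant $I$ in Theorem \ref{MainTheorem} comes from a compactness argument and is not effective. The theorem holds in every dimension, but we verify \eqref{Gap} only in odd dimensions. With boundary, we treat only dimension three and the first positive eigenvalue.

The obstruction behind Theorem \ref{MainTheorem} is Pohozaev's \cite{Pohozaev}: hyperbolic space is conformal to a ball, so it carries no solution in $W^{1,2}$ (compare \cite{Stapelkamp}). Pohozaev identities were used by Druet, Hebey and Vaugon \cite{DHV} to exclude positive solutions of bounded energy on conformally flat manifolds when the potential is large. Here the potential is the conformal one and solutions change sign. They may form clusters and towers of nonradial bubbles whose leading tails cancel, and the identity then gives nothing at the usual order. The main new step, Proposition \ref{Doubling}, shows that a configuration of bounded energy cannot cancel to infinite order. It uses no classification or expansion of bubbles.

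\subsection{Plan of the paper}
Section \ref{Preliminaries} collects standard facts about the equation and the results we use from \cite{HPP}. In Section \ref{UC} we prove Proposition \ref{Doubling}. Theorems \ref{MainTheorem} and \ref{Spectrum} are proved in Sections \ref{ProofMain} and \ref{Congruence}. Section \ref{ProofBoundary}, which is independent of the previous three, contains the proof of Theorem \ref{Boundary}.

\section{Preliminaries}\label{Preliminaries}

\noindent{\bf Assumptions and conventions.} In Sections \ref{Preliminaries}--\ref{Congruence}, $n$ and $m$ are fixed and solutions take values in $\R^m$. We pass to subsequences without changing notation. The letters $c$ and $C$ denote positive constants independent of the index $j$ of a sequence.

\subsection{The Euclidean equation}
In a conformally flat chart, \eqref{Yamabe} becomes
\begin{equation}\label{Flat}
-\Delta u=|u|^{q-2}u,
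\end{equation}
and the measure $|u|^q\,dv_g$ becomes $|u|^q\,dx$. Weak solutions are of class $C^2$ by the Brezis--Kato argument \cite{BK}. The same argument gives $C^1$ regularity up to a smooth boundary on which $u$ vanishes. We will use three further standard facts.

\begin{enumerate}[(i)]
\item \textit{Small energy estimate.} There is $\epsilon_0>0$ such that, if $\int_{B_r(x)}|u|^q\le\epsilon_0$, then
\begin{equation}\label{EpsReg}
r^2\sup_{B_{r/2}(x)}|u|^{q-2}\le C\Big(\int_{B_r(x)}|u|^q\Big)^{\frac2n}.
\end{equation}
This is Moser iteration applied to $-\Delta|u|\le|u|^{q-1}$.

\item \textit{Unique continuation.} If $w\in W^{2,2}_{loc}$ satisfies $|\Delta w|\le C|w|$ locally in a connected open set, and vanishes on a nonempty open subset, then $w=0$.

\item \textit{Pohozaev identity.} If $u$ solves \eqref{Flat} near $\overline{B_r(0)}$, then
\begin{equation}\label{Poho}
\int_{\partial B_r}\Big(|\partial_ru|^2-\frac12|\nabla u|^2+\frac{n-2}{2r}\,u\cdot\partial_ru+\frac1q|u|^q\Big)=0.
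\end{equation}
\end{enumerate}

Suppose $u_j$ are solutions of bounded energy and $|u_j|^q\,dx\rightharpoonup\nu$. By (i), every atom of $\nu$ has mass at least $\epsilon_0$, so the set $S$ of atoms is finite. Away from $S$, a subsequence converges in $C^1_{loc}$ to a solution $u_\infty$, and $\nu=|u_\infty|^q\,dx$ there.

\subsection{Conformal eigenvalues}
The following is proved in \cite{HPP}; see also \cite[Section 1]{HPP2}.

\begin{theorem}[Humbert--Petrides--Premoselli]\label{HPPthm}
Let $(X,g)$ be closed and connected, and write $\mu_k=\mu_k(X,[g])$.
\begin{enumerate}[(a)]
\item $0<\mu_k\le\mu_k(\Sp^n)$.
\item If $\mu_k<\mu_k(\Sp^n)$ and none of $\mu_1,\dots,\mu_{k-1}$ is attained, then $\mu_k$ is attained.
\item If $\mu_k$ is attained by $\beta$ with $\|\beta\|_{L^{n/2}}=1$, there is $\phi\in W^{1,2}(X,\R^k)$ with $L_g\phi=\mu_k\beta\phi$ and $|\phi|^{q-2}=\beta$.
\end{enumerate}
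\end{theorem}

Part (b) is their existence criterion \cite[Theorem 1.2]{HPP}, combined with the subadditivity of $k\mapsto\mu_k(\Sp^n)^{n/2}$. Part (c) is their Euler--Lagrange equation. The target is $\R^k$ because $\mu_k<\mu_{k+1}$, so the extremal eigenvalue has multiplicity at most $k$.

\section{Unique Continuation Through Bubbles}\label{UC}

The next proposition says that a sequence of solutions which does not tend to zero is controlled, away from its concentration points, by its size on any surrounding shell. Both sides of \eqref{DoublingIneq} may tend to zero.

\begin{proposition}\label{Doubling}
Let $u_j$ be solutions of \eqref{Flat} on $B_\rho\subset\R^n$ with bounded energy, and assume $|u_j|^q\,dx\rightharpoonup\nu$. Let $0<a<b<\rho$. Suppose that $\nu(B_a)>0$ and that the set $S$ of atoms of $\nu$ lies in $B_a$. Then for each compact $\mathcal K\subset\overline{B_a}\setminus S$ there is $C$ such that, for all large $j$,
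\begin{equation}\label{DoublingIneq}
\|u_j\|_{L^2(\mathcal K)}\le C\|u_j\|_{L^2(B_b\setminus B_a)}.
\end{equation}
\end{proposition}

To cross the necks between scales we use a weighted estimate on the cylinder, of a type going back to Agmon and Nirenberg \cite{AN}; see also \cite{Simon}. The point is that the smallness required of the potential is independent of the weight. Let
\[
A^2:=-\Delta_{\Sp^{n-1}}+\tfrac{(n-2)^2}{4},\qquad \Spec(A)=\tfrac{n-2}{2}+\{0,1,2,\dots\},
\]
and let $\|\cdot\|_{[s,t]}$ denote the $L^2$ norm on $[s,t]\times\Sp^{n-1}$.

\begin{lemma}\label{Neck}
Let $T\ge s+7$, and let $w$ solve $\partial_t^2w-A^2w+Pw=0$ on $[s+1,T+1]\times\Sp^{n-1}$, where $|P|\le\frac14$. Suppose that
\[
\|w\|_{[s+1,s+4]}\le C_1\|w\|_{[s+4,s+5]}.
\]
Then there are $\tau$ and $C$, depending only on $n$ and $C_1$, such that
\[
\|e^{\tau t}w\|_{[s+3,T-1]}\le Ce^{\tau T}\|w\|_{[T-2,T+1]}.
\]
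\end{lemma}

\begin{proof}
Let $\tau\in\frac{n-1}{2}+\{0,1,2,\dots\}$. For $\alpha\in\Spec(A)$ and $\xi\in\R$ we have $|\tau-\alpha|\ge\frac12$ and $\tau+\alpha\ge1$. Hence $|(i\xi-\tau)^2-\alpha^2|\ge\frac12$. Expanding in spherical harmonics and taking the Fourier transform in $t$, we find
\[
\|e^{\tau t}f\|_{L^2}\le2\|e^{\tau t}(\partial_t^2-A^2)f\|_{L^2}
\]
for compactly supported $f$. Since $|P|\le\frac14$, this implies
\[
\|e^{\tau t}f\|_{L^2}\le4\|e^{\tau t}(\partial_t^2-A^2+P)f\|_{L^2}.
\]
Take $f=\chi(t)w$, where $\chi$ is supported in $[s+2,T]$ and equals $1$ on $[s+3,T-1]$. The right-hand side involves only $2\chi'\partial_tw+\chi''w$. By the interior gradient estimate,
\[
\|e^{\tau t}w\|_{[s+3,T-1]}\le C_0\Big(e^{\tau(s+3)}\|w\|_{[s+1,s+4]}+e^{\tau T}\|w\|_{[T-2,T+1]}\Big),
\]
where $C_0$ depends only on $n$. By hypothesis, the first term on the right is at most $C_0C_1e^{-\tau}\|e^{\tau t}w\|_{[s+4,s+5]}$. It can be absorbed once $C_0C_1e^{-\tau}\le\frac12$.
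\end{proof}

\begin{proof}[Proof of Proposition \ref{Doubling}]
Fix $\epsilon_1\in(0,\epsilon_0)$ so small that the constant in \eqref{EpsReg} satisfies $4C\epsilon_1^{2/n}\le\frac14$. We argue by induction on the least integer $\ell\ge0$ such that all atoms of $\nu$ have mass at most $\ell\epsilon_1$.

Suppose that \eqref{DoublingIneq} fails. Along a subsequence,
\begin{equation}\label{Contrary}
j\,\|u_j\|_{L^2(B_b\setminus B_a)}<\|u_j\|_{L^2(\mathcal K)}.
\end{equation}
The right-hand side is bounded, so $u_\infty$ vanishes on $B_b\setminus B_a$. By unique continuation, $u_\infty=0$ on the connected set $B_\rho\setminus S$. Thus $\nu$ is purely atomic, and $S\neq\emptyset$ because $\nu(B_a)>0$. In particular, the case $\ell=0$ is settled.

Let $\ell\ge1$. Choose $\delta>0$ so that the closed balls $\overline{B_\delta(p)}$, $p\in S$, are pairwise disjoint and contained in $B_a\setminus\mathcal K$. Put $\delta':=\delta/100$.

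\begin{claim}\label{NearAtom}
After passing to a subsequence, for each $p\in S$ and $r\in(0,\delta')$ there is $C_r$ such that, for large $j$,
\[
\|u_j\|_{L^2(B_{\delta'}(p)\setminus B_r(p))}\le C_r\|u_j\|_{L^2(B_\delta(p)\setminus B_{\delta'}(p))}.
\]
\end{claim}

To prove the claim, let $r_j$ be the least radius for which some $y_j\in\overline{B_\delta(p)}$ satisfies
\begin{equation}\label{Scale}
\int_{B_\delta(p)\setminus B_{r_j}(y_j)}|u_j|^q\le\epsilon_1.
\end{equation}
The energy in $B_\delta(p)$ converges to $\nu(\{p\})>\epsilon_1$ and concentrates at $p$. Therefore $0<r_j\to0$ and $y_j\to p$. The functions
\[
\tilde u_j(x):=r_j^{\frac{n-2}{2}}u_j(y_j+r_jx)
\]
solve \eqref{Flat} on balls exhausting $\R^n$. We may assume that $|\tilde u_j|^q\,dx\rightharpoonup\tilde\nu$. By \eqref{Scale},
\[
\tilde\nu(\overline{B_1})\ge\nu(\{p\})-\epsilon_1>0,\qquad \tilde\nu(\R^n\setminus\overline{B_1})\le\epsilon_1<\epsilon_0.
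\]
So all atoms of $\tilde\nu$ lie in $\overline{B_1}$. Moreover, each has mass at most $\nu(\{p\})-\epsilon_1\le(\ell-1)\epsilon_1$. Indeed, if $z$ were a heavier atom, the ball $B_{r_j/2}(y_j+r_jz)$ would satisfy \eqref{Scale} for large $j$, against the minimality of $r_j$. The induction hypothesis therefore applies to $\tilde u_j$, and gives
\begin{equation}\label{Induction}
\|\tilde u_j\|_{L^2(B_{e^4}\setminus B_e)}\le C\|\tilde u_j\|_{L^2(B_{e^5}\setminus B_{e^4})}.
\end{equation}

If $2r_j\le|x-y_j|\le\delta/2$ and $j$ is large, the ball of radius $|x-y_j|/2$ about $x$ lies in the domain of integration in \eqref{Scale}. By \eqref{EpsReg} and the choice of $\epsilon_1$,
\[
|x-y_j|^2|u_j(x)|^{q-2}\le\tfrac14 .
\]
Hence $w_j(t,\theta):=e^{\frac{n-2}{2}t}u_j(y_j+e^t\theta)$ solves an equation of the form required in Lemma \ref{Neck}, with $s=\log r_j$ and $T=\log\delta-2$. The remaining hypothesis of that lemma is \eqref{Induction}, with a constant independent of $j$. Since $y_j\to p$, for large $j$ the region $s+3\le t\le T-1$ contains $B_{\delta'}(p)\setminus B_r(p)$, and the region $T-2\le t\le T+1$ lies in $B_\delta(p)\setminus B_{\delta'}(p)$. This proves the claim.

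To finish, set
\[
U:=B_b\setminus\bigcup_{p\in S}B_{\delta'}(p),\qquad \sigma_j:=\|u_j\|_{L^2(U)}\ge\|u_j\|_{L^2(\mathcal K)}>0.
\]
By Claim \ref{NearAtom}, $u_j/\sigma_j$ is bounded in $L^2_{loc}(B_b\setminus S)$. It solves a linear equation whose potential $|u_j|^{q-2}$ tends to zero locally uniformly in $B_b\setminus S$. So a subsequence converges locally uniformly there to a harmonic function. By \eqref{Contrary}, the limit vanishes on $B_b\setminus\overline{B_a}$, and hence everywhere. Thus $u_j/\sigma_j\to0$ uniformly on the compact set $U\cap\overline{B_a}$. By \eqref{Contrary} it also tends to zero in $L^2(B_b\setminus B_a)$. This contradicts $\|u_j/\sigma_j\|_{L^2(U)}=1$.
\end{proof}

\section{The Pohozaev Obstruction: Proof of Theorem \ref{MainTheorem}}\label{ProofMain}

Suppose the theorem is false. Then there are closed hyperbolic manifolds $X_j$ satisfying \eqref{Gap}, with injectivity radii tending to $\infty$, and nontrivial solutions $u_j$ of energy at most $\mathcal E$. We write
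\[
L=-\Delta-\tfrac{n(n-2)}{4},\qquad V_j=|u_j|^{q-2}.
\]
In this section, balls $B_R(x)$ are hyperbolic.

The set $\{V_j>\eta/2\}$ is nonempty, since otherwise $\eta\|u_j\|_{L^2}\le\|Lu_j\|_{L^2}\le\frac\eta2\|u_j\|_{L^2}$. By \eqref{EpsReg} in a conformal chart, the unit ball about any point of this set carries energy at least $c=c(n,m,\eta)>0$. The set is therefore covered by a bounded number of balls of radius $2$ centered in it. Passing to a subsequence and grouping the centers that stay at bounded distance, we obtain $R>2$ and points $x_j^1,\dots,x_j^l\in\{V_j>\eta/2\}$ such that
\begin{equation}\label{Clusters}
\dist(x_j^i,x_j^{i'})\to\infty\quad(i\ne i'),\qquad \{V_j>\eta/2\}\subset\bigcup_{i=1}^lB_{R-1}(x_j^i).
\end{equation}
Define
\[
\tau_j:=\max_i\|u_j\|_{L^2(B_{R+2}(x_j^i)\setminus B_{R+1}(x_j^i))}.
\]
We may assume that the maximum is achieved for $i=1$. The numbers $\tau_j$ are positive by unique continuation, and bounded by H\"older's inequality. So we may also assume that $\tau_j\to\tau\ge0$.

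\begin{claim}\label{Outer}
The $W^{1,2}$ norm of $u_j$ on $X_j\setminus\bigcup_iB_{R+2}(x_j^i)$ is at most $C\tau_j$.
\end{claim}

\begin{proof}
Let $\chi_j$ vanish on the balls $B_{R+1}(x_j^i)$, equal $1$ outside the balls $B_{R+2}(x_j^i)$, and have uniformly bounded derivatives. Let $V_j'$ equal $V_j$ outside the balls $B_R(x_j^i)$ and $0$ inside them. Then $0\le V_j'\le\eta/2$, so $L-V_j'$ has no spectrum in $(-\eta/2,\eta/2)$. Its potential is uniformly bounded. By the spectral theorem, its inverse is therefore uniformly bounded from $W^{-1,2}$ to $W^{1,2}$. On the other hand,
\[
(L-V_j')(\chi_ju_j)=-2\operatorname{div}(u_j\nabla\chi_j)+u_j\Delta\chi_j,
\]
and the right-hand side has $W^{-1,2}$ norm at most $C\tau_j$.
\end{proof}

Identify the largest embedded ball about $x_j^1$ with a ball about the origin of $\Hy^n$. These balls exhaust $\Hy^n$. Put $w_j:=u_j/\tau_j$.

\begin{claim}\label{Tail}
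A subsequence of $w_j$ converges in $C^1_{loc}(\Hy^n\setminus\overline{B_R})$ to a solution $w\not\equiv0$ of
\[
Lw=\tau^{q-2}|w|^{q-2}w,
\]
and $w\in W^{1,2}(\Hy^n\setminus B_{R+2})$.
\end{claim}

\begin{proof}
We may assume that the measures $|u_j|^q\,dv_g$ converge weakly on $\Hy^n$. The limit gives mass at least $c$ to $\overline{B_1}$, and by \eqref{Clusters} it has no atoms outside $\overline{B_{R-1}}$. Proposition \ref{Doubling}, applied in the Poincar\'e ball model, gives
\[
\|u_j\|_{L^2(B_{R+1}\setminus B_R)}\le C\|u_j\|_{L^2(B_{R+2}\setminus B_{R+1})}=C\tau_j.
\]
Together with Claim \ref{Outer}, this shows that $w_j$ is bounded in $L^2_{loc}(\Hy^n\setminus\overline{B_R})$. There we have $Lw_j=V_jw_j$, with $V_j=\tau_j^{q-2}|w_j|^{q-2}\le\eta/2$. Elliptic estimates give the convergence and the limiting equation. The closure of $B_{R+2}\setminus B_{R+1}$ is compact in the region of convergence, so $w$ has $L^2$ norm one on this shell. The last assertion follows from Claim \ref{Outer} and lower semicontinuity.
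\end{proof}

We now pass to the ball model. Let $\hat u_j$ and $\hat w$ be obtained from $u_j$ and $w$ by multiplying by $\big(2/(1-|x|^2)\big)^{(n-2)/2}$. For each $r<1$ and all large $j$, the function $\hat u_j$ solves \eqref{Flat} near the whole Euclidean ball $\{|x|\le r\}$, so it satisfies \eqref{Poho}. Dividing by $\tau_j^2$ and using Claim \ref{Tail}, we obtain for all $r<1$ close to $1$
\begin{equation}\label{PohoLimit}
\int_{|x|=r}\Big(|\partial_r\hat w|^2-\frac12|\nabla\hat w|^2+\frac{n-2}{2r}\,\hat w\cdot\partial_r\hat w+\frac{\tau^{q-2}}{q}|\hat w|^q\Big)=0.
\end{equation}

Compactly supported functions are dense in $W^{1,2}(\Hy^n)$, and the quadratic form of $L$ corresponds to the Euclidean Dirichlet integral. Hence $\hat w$ has finite Dirichlet integral near $\{|x|=1\}$ and zero trace there. Since $-\Delta\hat w=\tau^{q-2}|\hat w|^{q-2}\hat w$, it is $C^1$ up to the unit sphere. Letting $r\to1$ in \eqref{PohoLimit} yields
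\[
\int_{|x|=1}|\partial_r\hat w|^2=0.
\]
Thus the extension of $\hat w$ by zero to $\{|x|>1\}$ is a weak solution of the same equation, with locally bounded potential. By unique continuation $w\equiv0$, which contradicts Claim \ref{Tail}. This proves Theorem \ref{MainTheorem}.\qed

\section{Congruence Manifolds: Proof of Theorem \ref{Spectrum}}\label{Congruence}

Put $\varrho=(n-1)/2$. On a hyperbolic manifold, an eigenvalue $\varrho^2-s^2$ of $-\Delta$ corresponds to the eigenvalue $\frac14-s^2$ of $L$. We use the following two families.

For $n=3$, let $\Gamma$ be the group of norm-one units of a maximal order in a quaternion division algebra. The algebra is defined over a number field with exactly one complex place, and is ramified at all real places. By the Jacquet--Langlands correspondence and the bound of Blomer and Brumley \cite{BB}, on every congruence quotient of $\Hy^3$ the nonzero eigenvalues of $-\Delta$ are at least $975/1024$. Hence $L$ has the simple eigenvalue $-\frac34$, and the rest of its spectrum lies in $[\frac15,\infty)$.

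For odd $n\ge5$, let $\Gamma$ be the group of integral points of $SO(f)$, intersected with the identity component. Here $f$ is a quadratic form over a totally real field other than $\mathbb Q$, of signature $(n,1)$ at one place and definite at the others. Bergeron and Clozel \cite{BC} deduced from Arthur's classification that there is $\theta_n<\frac12$ such that, on every congruence quotient of $\Hy^n$,
\[
\Spec(-\Delta)\subset\{\varrho^2-(\varrho-i)^2:\ i\in\mathbb Z,\ 0\le i<\varrho\}\cup[\varrho^2-\theta_n^2,\infty).
\]
Since $\varrho$ is an integer, $\Spec(L)\subset(-\infty,-\frac34]\cup[\frac14-\theta_n^2,\infty)$.

In both cases $\Gamma$ is cocompact. Let $X_j$ be the quotients of $\Hy^n$ by principal congruence subgroups whose levels have norms tending to $\infty$. For large $j$ these are closed manifolds, their injectivity radii tend to $\infty$, and they satisfy \eqref{Gap} with $\eta$ independent of $j$. Part (1) of Theorem \ref{Spectrum} is now Theorem \ref{MainTheorem} with $m=1$.

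For part (2), apply Theorem \ref{MainTheorem} with $m=K$ and $\mathcal E=\max_{k\le K}\mu_k(\Sp^n)^{n/2}$. Suppose that $\mu_k=\mu_k(X_j,[g_j])$ is attained for some $k\le K$, and let $\phi$ be given by Theorem \ref{HPPthm}(c). Then $u=\mu_k^{(n-2)/4}\phi$ is a nontrivial solution of \eqref{Yamabe} with values in $\R^k\subset\R^K$. Its energy is $\mu_k^{n/2}$, which is at most $\mathcal E$ by Theorem \ref{HPPthm}(a). This is impossible for large $j$. So none of $\mu_1,\dots,\mu_K$ is attained, and Theorem \ref{HPPthm}(a),(b) force $\mu_k=\mu_k(\Sp^n)$ for $k\le K$.\qed

\section{The Dirichlet-to-Robin Map: Proof of Theorem \ref{Boundary}}\label{ProofBoundary}

In this section $n=3$ and $N=4$. The examples are finite covers of a quasi-Fuchsian manifold. Its limit set is thin enough for $Q$ to be finite, and thick enough to improve the sharp trace inequality on the universal cover. By \textit{Robin eigenvalues} we mean the eigenvalues of the form $E_g$ on $W^{1,2}(M)$ relative to $L^2(M)$.

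\subsection{The base manifold}
Let $Z_0=\Hy^2/\Gamma_0$ be a closed hyperbolic surface whose first nonzero Laplace eigenvalue exceeds $\frac14$, such as the Bolza surface. Cylindrical coordinates show that $\overline{\mathbb B^3}$ minus the limit circle of $\Gamma_0$ is conformal to the product $\Hy^2\times[0,\pi]$. On $Z_0\times[0,\pi]$ the boundary is totally geodesic and $L_g=-\Delta_{Z_0}-\partial_t^2-\frac14$. So the first Robin eigenvalue is negative, the second is positive, and the first Dirichlet eigenvalue is positive.

Let $\Gamma$ be a quasi-Fuchsian deformation of $\Gamma_0$ which is not Fuchsian, with limit set $\Lambda$. Set
\[
\widetilde M:=\overline{\mathbb B^3}\setminus\Lambda,\qquad \overline M_0:=\widetilde M/\Gamma\cong Z_0\times[0,\pi].
\]
The conformal structure of $\overline M_0$ converges smoothly to the product one as $\Gamma\to\Gamma_0$; see \cite{Marden}. We fix $\Gamma$ so close to $\Gamma_0$ that the three signs above persist. We also fix a metric $g$ in this conformal class, and lift it to all covers. By Bowen \cite{Bowen} and Sullivan \cite{Sullivan}, $\Lambda$ is Ahlfors regular of some dimension $\delta>1$.

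\subsection{A trace inequality on the universal cover}
The following estimate is in the spirit of the remainder terms of Brezis and Lieb \cite{BL}.

\begin{proposition}\label{Remainder}
There is $c_0>0$ such that every compactly supported $\phi\in W^{1,2}(\widetilde M)$ satisfies
\[
E_g(\phi)\ge\sqrt\pi\,\|\phi\|^2_{L^4(\partial\widetilde M)}+c_0\|\phi\|^2_{L^2(\widetilde M)}.
\]
\end{proposition}

\begin{proof}
Use the half-space model $\R^3_+$ with $\infty\in\Lambda$, and let $d$ be the Euclidean distance to $\Lambda\cap\R^2$. This set is again Ahlfors $\delta$-regular. Write $g=e^{2f}g_E$. The function
\[
\kappa(x):=\Big(\int_\Lambda|x-\xi|^{-2\delta}\,d\mathcal H^\delta(\xi)\Big)^{1/\delta}
\]
satisfies $\kappa\le C/d$ by regularity. It also satisfies $\kappa(\gamma x)|\gamma'(x)|=\kappa(x)$ for $\gamma\in\Gamma$, because $|\gamma x-\gamma\xi|^2=|\gamma'(x)||\gamma'(\xi)||x-\xi|^2$. So $e^f/\kappa$ descends to the compact quotient, and $e^f\le C/d$. By conformal covariance and density, it is enough to prove that, for $v\in C_c^\infty(\widetilde M)$,
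\begin{equation}\label{Goal}
\int_{\R^3_+}\frac{v^2}{d^2}\le C\,\mathcal Q(v),\qquad \mathcal Q(v):=\int_{\R^3_+}|\nabla v|^2-\sqrt\pi\,\|v\|^2_{L^4(\R^2)}.
\end{equation}

Since $\delta>1$, the normalized Hausdorff measure on $\Lambda\cap\overline{B_r(\xi)}$, $\xi\in\Lambda$, has Newtonian energy at most $C/r$. Therefore
\begin{equation}\label{Fat}
\operatorname{cap}\big(\Lambda\cap\overline{B_r(\xi)}\big)\ge cr\qquad\text{for all }r>0.
\end{equation}
By Ancona \cite{Ancona} and Lewis \cite{Lewis}, \eqref{Fat} implies Hardy's inequality $\int\psi^2/d^2\le C\int|\nabla\psi|^2$ for $\psi$ compactly supported in $\R^3\setminus\Lambda$. By even reflection it holds on $\R^3_+$ for $\psi\in C_c^\infty(\widetilde M)$.

Next we use the stability theorem of Chen, Frank and Weth \cite{CFW} for the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$. Split $v$ orthogonally into the harmonic extension of its trace and a function of zero trace. The theorem then gives $a\in\R$, $y\in\R^2$ and $\epsilon>0$ such that
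\begin{equation}\label{Stability}
v=aU+z,\qquad U(x)=\frac{\epsilon^{1/2}}{|x-(y,-\epsilon)|},\qquad \int_{\R^3_+}|\nabla z|^2\le C\,\mathcal Q(v).
\end{equation}
Let $r=d(y)$, and let $\xi\in\Lambda$ be a point nearest to $y$. Near $\Lambda$ we have $z=-aU$. On $\Lambda\cap\overline{B_{r+\epsilon}(\xi)}$ we have $U\ge\epsilon^{1/2}/(3(r+\epsilon))$. Thus \eqref{Fat} gives
\begin{equation}\label{Cap}
\frac{a^2\epsilon}{r+\epsilon}\le C\int_{\R^3_+}|\nabla z|^2.
\end{equation}
Let $\chi$ be a standard cutoff equal to $1$ on $B_{r/4}(y)$ and supported in $B_{r/2}(y)$, with $\chi=0$ if $r=0$. Direct integration, separately for $\epsilon\le r$ and $\epsilon>r$, shows that
\begin{equation}\label{Cutoff}
\int_{\R^3_+}|\nabla((1-\chi)U)|^2+\int_{\R^3_+}\frac{\chi^2U^2}{d^2}\le\frac{C\epsilon}{r+\epsilon}.
\end{equation}
Hardy's inequality applies to $v-a\chi U=z+a(1-\chi)U$. Combining it with \eqref{Cutoff} and \eqref{Cap}, we get $\int v^2/d^2\le C\int|\nabla z|^2$. Now \eqref{Goal} follows from \eqref{Stability}.
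\end{proof}

\subsection{Covers with a spectral gap}

\begin{lemma}\label{Covers}
There are connected finite covers $\overline M_j\to\overline M_0$ and a constant $c_1>0$ such that:
\begin{enumerate}[(i)]
\item for each $r$ and all large $j$, every ball of radius $r$ in $\overline M_j$ lifts homeomorphically to $\widetilde M$;
\item the second Robin eigenvalue of $\overline M_j$ is at least $c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda_G$ for the regular representation of a group $G$. Louder and Magee \cite{LM} proved that the surface group $\Gamma$ has homomorphisms $\varphi_i$ to finitely generated free groups $F_i$ with
\[
\limsup_i\|\lambda_{F_i}(\varphi_iz)\|\le\|\lambda_\Gamma(z)\|\qquad\text{for all }z\in\mathbb C\Gamma.
\]
Each $\gamma\ne1$ has $\varphi_i(\gamma)\neq1$ for large $i$. To see this, apply the inequality to the average of the generators, and their inverses, of a free subgroup of rank two in the normal closure of $\gamma$.

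Now let a free group $F$ act on $D$ points by independent uniform random permutations, and let $D\to\infty$. By Bordenave and Collins \cite{BoCo}, the norm of any $z\in\mathbb CF$ on functions of mean zero converges in probability to $\|\lambda_F(z)\|$. Also, the probability that the Schreier graph has no cycle of length at most a given number has a positive limit \cite{DJPP}. A diagonal argument therefore gives finite $\Gamma$-sets $Y_j$ with two properties. Each $\gamma\ne1$ acts on $Y_j$ without fixed points for large $j$, and the representations $\pi_j$ on functions of mean zero satisfy
\begin{equation}\label{Strong}
\limsup_j\|\pi_j(z)\|\le\|\lambda_\Gamma(z)\|\qquad\text{for all }z\in\mathbb C\Gamma.
\end{equation}
Let $\overline M_j$ be the corresponding covers. Only finitely many conjugacy classes of $\Gamma$ move some point of $\widetilde M$ by at most a given distance. This gives (i).

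For (ii) we use a standard argument; compare \cite{HM}. The space $L^2(M_j)$ is the sum of $L^2(M_0)$ and the space of sections twisted by $\pi_j$. On the latter, the Robin heat operator at time one is $\sum_\gamma a_\gamma\otimes\pi_j(\gamma)$. Here $a_\gamma$ is the compact operator on $L^2$ of a fundamental domain given by the $\gamma$-translate of the heat kernel of $\widetilde M$, and $\sum_\gamma\|a_\gamma\|<\infty$ by Gaussian decay.

Inequality \eqref{Strong} defines a $*$-homomorphism from the reduced $C^*$-algebra of $\Gamma$ to bounded sequences of matrices modulo null sequences. It therefore extends to matrix coefficients and, by approximation, to the coefficients $a_\gamma$. The operator $\sum_\gamma a_\gamma\otimes\lambda_\Gamma(\gamma)$ is the heat operator of $\widetilde M$, whose norm is at most $e^{-c_0}$ by Proposition \ref{Remainder}. So for large $j$ the twisted spectrum lies above $c_0/2$, which proves (ii). In particular, the first Robin eigenvalue is simple and $\overline M_j$ is connected.
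\end{proof}

Positive eigenfunctions lift to covers, so the first Robin and first Dirichlet eigenvalues of $\overline M_j$ are those of $\overline M_0$. Hence $Q(\overline M_j,\Sigma_j,[g])$ is finite and negative. The space $W^{1,2}(M_j)$ is the $E_g$-orthogonal sum of $W^{1,2}_0(M_j)$, where $E_g$ is positive, and the $L_g$-harmonic functions. It follows from Lemma \ref{Covers}(ii) that $N([g])=1$ and $0\notin\Spec(\D_g)$.

Let $f_j$ be the first Robin eigenfunction of $\overline M_j$, normalized in $L^2(M_j)$. It is a multiple of the lift of $f_0$, and the degrees of the covers tend to $\infty$, so $\sup|f_j|\to0$. Lemma \ref{Covers}(ii) and the trace inequality, whose constants are uniform over covers, give $c_2>0$ such that
\begin{equation}\label{Coercive}
E_g(\phi)\ge c_2\|\phi\|^2_{W^{1,2}(M_j)}-C\Big(\int_{M_j}\phi f_j\,dv_g\Big)^2\qquad\text{for all }\phi.
\end{equation}

\subsection{The sharp inequality on a hyperplane}

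\begin{proposition}\label{Hyperplane}
There is $c_3>0$ such that, for large $j$, every $\phi\in W^{1,2}(M_j)$ with $\int_{M_j}\phi f_j\,dv_g=0$ satisfies
\[
E_g(\phi)\ge\sqrt\pi\,\|\phi\|^2_{L^4(\Sigma_j)}+c_3\|\phi\|^2_{L^2(M_j)}.
\]
\end{proposition}

\begin{proof}
By \eqref{Coercive}, we may assume that the trace of $\phi$ is nonzero, and normalize $\|\phi\|_{L^4(\Sigma_j)}=1$. Fix a small $\theta>0$ and a large $D$, to be chosen independently of $j$ and $\phi$. Cover $\overline M_j$ by the lifts of a fixed finite family of small coordinate balls and half-balls of $\overline M_0$. Call one of these sets $B$ \textit{heavy} if $\|\phi\|_{L^4(B\cap\Sigma_j)}\ge\theta$. At most $C\theta^{-4}$ of them are heavy.

Choose Lipschitz functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le2/D$, such that $\chi_1=1$ on the heavy sets and $\chi_1=0$ at distance at least $D$ from their union. The support of $\chi_1$ has volume, and components of diameter, bounded in terms of $\theta$ and $D$. For large $j$, each component lifts to $\widetilde M$ by Lemma \ref{Covers}(i). Summing Proposition \ref{Remainder} over the components gives
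\begin{equation}\label{Piece1}
E_g(\chi_1\phi)\ge\sqrt\pi\,\|\chi_1\phi\|^2_{L^4(\Sigma_j)}+c_0\|\chi_1\phi\|^2_{L^2}.
\end{equation}
Next, $\int\chi_2\phi f_j=-\int(1-\chi_2)\phi f_j$, and $1-\chi_2$ is supported in a set of bounded volume. Since $\sup|f_j|\to0$, \eqref{Coercive} yields
\begin{equation}\label{Piece2}
E_g(\chi_2\phi)\ge c_2\|\chi_2\phi\|^2_{W^{1,2}}-o(1)\|\phi\|^2_{L^2},
\end{equation}
where $o(1)\to0$ as $j\to\infty$, uniformly in $\phi$.

On a heavy set $\chi_2=0$. On any other set $B$ of the cover, the Cauchy--Schwarz and trace inequalities give $\int_{B\cap\Sigma_j}\chi_2^2\phi^4\le C\theta^2\|\chi_2\phi\|^2_{W^{1,2}(B)}$. Using $1-\chi_1^4\le2\chi_2^2$ and $\|\chi_1\phi\|_{L^4(\Sigma_j)}\le1$, we obtain
\begin{equation}\label{Piece3}
1=\int_{\Sigma_j}\phi^4\,d\sigma_g\le\|\chi_1\phi\|^2_{L^4(\Sigma_j)}+C\theta^2\|\chi_2\phi\|^2_{W^{1,2}}.
\end{equation}
Choose $\theta$ so that $\sqrt\pi\,C\theta^2\le c_2/2$. The localization formula
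\[
E_g(\phi)=E_g(\chi_1\phi)+E_g(\chi_2\phi)-\int_{M_j}(|\nabla\chi_1|^2+|\nabla\chi_2|^2)\phi^2\,dv_g,
\]
together with \eqref{Piece1}--\eqref{Piece3}, now gives
\[
E_g(\phi)\ge\sqrt\pi+\big(\min\{c_0,c_2/2\}-8D^{-2}-o(1)\big)\|\phi\|^2_{L^2}.
\]
It remains to take first $D$ and then $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Boundary}]
Take $\overline M=\overline M_j$ with $j$ large. It is diffeomorphic to $Z\times[0,1]$, where $Z$ covers $Z_0$ with large degree. We have already checked the statements on $Q$, $N([g])$ and $\Spec(\D_g)$.

Let $0\le u\in L^4(\Sigma)$ with $\|u\|_{L^4}=1$. Every two-dimensional subspace in \eqref{Fk} contains a function $\phi$ orthogonal to $f_j$, with $\|\phi\|_{L^4(\Sigma)}=1$. Then $\int_\Sigma\phi^2u^2\le1$, and Proposition \ref{Hyperplane} gives $F_2(u)\ge\sqrt\pi$.

Suppose that $F_2(u)=\sqrt\pi$. A minimizing sequence of subspaces provides such functions $\phi_i$ with
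\[
\sqrt\pi+c_3\|\phi_i\|^2_{L^2(M)}\le E_g(\phi_i)\le(\sqrt\pi+o(1))\int_\Sigma\phi_i^2u^2\,d\sigma_g.
\]
Thus $\phi_i\to0$ in $L^2(M)$, while $\int_\Sigma\phi_i^2u^2\to1$. By \eqref{Coercive}, $\phi_i$ is bounded in $W^{1,2}(M)$, so it converges weakly to zero and its trace tends to zero in $L^2(\Sigma)$. Being bounded in $L^2(\Sigma)$, the functions $\phi_i^2$ then converge weakly to zero in $L^2(\Sigma)$. Hence $\int_\Sigma\phi_i^2u^2\to0$, a contradiction. So $F_2(u)>\sqrt\pi$ for every $u$.

Finally, fix $p\in\Sigma$ and $\epsilon>0$. Points have zero capacity, so cutting off $f_j$ gives a function $\psi$ which vanishes near $p$ and has $E_g(\psi)<0$. Its trace is nonzero, because $E_g$ is positive on $W^{1,2}_0(M)$. A neighborhood of $p$ is conformal to a Euclidean half-ball. So there is a smooth $w\ge0$, with support disjoint from that of $\psi$, such that $\|w\|_{L^4(\Sigma)}=1$ and $E_g(w)\le\sqrt\pi+\epsilon$. For the smooth positive conformal factor $u=w+\epsilon$, the quotient in \eqref{Fk} is at most $E_g(w)$ on $\operatorname{span}\{\psi,w\}$. Therefore
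\[
F_2(w+\epsilon)\le(\sqrt\pi+\epsilon)\big(1+\epsilon\Vol(\Sigma)^{1/4}\big)^2.
\]
Letting $\epsilon\to0$ shows that the infimum is $\sqrt\pi$.
\end{proof}

\end{document}
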